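# A short proof of the Dostanić–Zhu theorem on operators induced by the Fock kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fock projection $S_t$ and its positive counterpart $T_t$ are bounded on $L^p(\mathbb C^n,dv_s)$ exactly when $pt=2s$, and then $\|S_t\|\le\|T_t\|=2^n$. We give a self-contained one-page proof that treats all $p$ and $n$ at once. The main point is that $S_t$ multiplies the norm of $e^{\lambda w_1+\bar w_1}$ by exactly $\exp\big(\lambda(\frac1t-\frac p{2s})-\frac p{4s}\big)$. This is bounded in $\lambda\in\mathbb R$ only if $pt=2s$.

## 1. The theorem

For $z,w\in\mathbb C^n$ write $z\cdot w=\sum_j z_jw_j$ and $\langle z,w\rangle=z\cdot\bar w$. Let $dv$ be Lebesgue measure. For $t>0$ define the probability measure
$$dv_t(w)=(t/\pi)^n e^{-t|w|^2}\,dv(w)$$
and the operators
$$S_tf(z)=\int_{\mathbb C^n} e^{t\langle z,w\rangle}f(w)\,dv_t(w),\qquad 
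T_tf(z)=\int_{\mathbb C^n} \big|e^{t\langle z,w\rangle}\big|\,f(w)\,dv_t(w).$$

**Theorem** (Dostanić–Zhu [4]). *Let $s,t>0$ and $1\le p<\infty$. The following are equivalent:*

- (a) *$T_t$ is bounded on $L^p(\mathbb C^n,dv_s)$;*
- (b) *$S_t$ is bounded on $L^p(\mathbb C^n,dv_s)$;*
- (c) *$pt=2s$.*

*When these conditions hold, $\|S_t\|\le\|T_t\|=2^n$.*

### Previous proofs

The equivalence and the upper bound $2^n$ are implicit in work of Janson, Peetre and Rochberg [8]. See [9, §2.2] for a textbook account of the boundedness theory. The theorem has two nontrivial parts.

**Necessity, (b) ⇒ (c).** The proof in [4] takes five lemmas and separates the cases $p=1$, $1<p\le2$ and $p>2$. It tests both $S_t$ and its adjoint, mainly on the Gaussian-weighted monomials $w_1^ke^{\gamma|w|^2}$.

Bommier-Hato, Engliš and Youssfi [2, Proposition 7] and, most recently, Fang and Tien [5] use the same kind of test function in more general settings. This is the shortest earlier route that I know. Reduced to its essentials in the present setting, it has three stages:

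1. Compute the images and norms of this two-parameter family, using a rescaled reproducing formula and Gaussian moments.
2. Take $k$th roots and let $k\to\infty$, obtaining $t^2(s-p\gamma)\le s(t-\gamma)^2$.
3. Optimize over $\gamma$.

Other routes pass through larger theorems. One describes the range of $S_t$ and applies an embedding theorem for Fock spaces [3]. Another uses Isralowitz's restricted $A_p$ characterization of the admissible weights [7].

**Sufficiency and the norm.** In [4] the upper bound comes from Schur's test. The lower bound requires a radial reduction, Bessel asymptotics and a delicate limit of double integrals.

The simplest earlier proof I know is that of Gryc and Kemp [6, §1.3]. They conjugate $T_t$ to a Gaussian convolution and apply Young's inequality. For sharpness they convolve two Gaussians and compute the resulting $L^p$ norms. By a much longer argument they also find the exact value of $\|S_t\|$, which is not part of the theorem above.

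### What is new

The contribution is the proof, principally that of necessity. The three stages above are replaced by a single exact identity, (2) below, for a one-parameter family of exponentials. It uses no adjoint, case distinction, moment formula, asymptotic analysis or optimization. To my knowledge this argument is new.

For the norm we keep the conjugation used in [6, 8]. We replace the Gaussian computations of [6] by a pointwise use of the triangle inequality, so that no convolution or $L^p$ norm has to be evaluated. This is a two-line form of the classical argument that a positive convolution has norm equal to its mass, and I claim no priority for that principle.

## 2. The proof

Write $\|f\|$ for the norm of $f$ in $L^p(dv_s)$. We use only Minkowski's integral inequality, the basic convergence theorems, and the Gaussian integral
$$\sqrt{r/\pi}\int_{\mathbb R}e^{cx-rx^2}\,dx=e^{c^2/(4r)}\qquad(c\in\mathbb C,\ r>0).$$
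In complex notation this integral gives
$$\int_{\mathbb C^n}e^{a\cdot w+b\cdot\bar w}\,dv_r(w)=e^{a\cdot b/r}\qquad(a,b\in\mathbb C^n).\tag{1}$$
Indeed, with $w_j=x_j+iy_j$, the coefficients of $x_j$ and $y_j$ in $a\cdot w+b\cdot\bar w$ are $a_j+b_j$ and $i(a_j-b_j)$, and their squares add up to $4a_jb_j$.

### (b) ⇒ (c)

For $\lambda\in\mathbb R$ put
$$E_\lambda(w)=e^{\lambda w_1},\qquad f_\lambda(w)=e^{\lambda w_1+\bar w_1}.$$
Let $e_1=(1,0,\dots,0)$. Apply (1), first with $r=t$, $a=\lambda e_1$, $b=tz+e_1$, and then with $r=s$, $a=b=\frac{p\lambda}2e_1$. This gives
$$S_tf_\lambda=e^{\lambda/t}E_\lambda,\qquad \|E_\lambda\|=e^{p\lambda^2/(4s)}.$$
Since $|f_\lambda|=|E_{\lambda+1}|$, we obtain
$$\frac{\|S_tf_\lambda\|}{\|f_\lambda\|}
=e^{\lambda/t}\,\frac{\|E_\lambda\|}{\|E_{\lambda+1}\|}
=\exp\left[\lambda\Big(\frac1t-\frac p{2s}\Big)-\frac p{4s}\right].\tag{2}$$
If $S_t$ is bounded, the right side is bounded for $\lambda\in\mathbb R$. The coefficient of $\lambda$ must therefore vanish, that is, $pt=2s$.

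### (c) ⇒ (a), with $\|T_t\|=2^n$

Let $Uf(z)=e^{-t|z|^2/2}f(z)$. Since $pt=2s$,
$$\|f\|^p=(s/\pi)^n\int_{\mathbb C^n}|Uf|^p\,dv.$$
So $U$ is a constant multiple of an isometry of $L^p(dv_s)$ onto $L^p(dv)$.

From $2\operatorname{Re}\langle z,w\rangle=|z|^2+|w|^2-|z-w|^2$ we get
$$UT_tf(z)=(t/\pi)^n\int_{\mathbb C^n}e^{-t|z-w|^2/2}\,Uf(w)\,dv(w).$$
Thus $UT_tU^{-1}=2^nA$, where
$$AF(z)=\int_{\mathbb C^n}F(z+u)\,dv_{t/2}(u).$$
It remains to show that $A$ has norm $1$ on $L^p(dv)$.

Since $A$ is an average of translations, Minkowski's inequality gives $\|A\|\le1$.

For the reverse inequality take $F(z)=e^{-\varepsilon|z|}\in L^p(dv)$, where $\varepsilon>0$. The triangle inequality gives $F(z+u)\ge e^{-\varepsilon|u|}F(z)$. Hence, pointwise,
$$AF\ge c_\varepsilon F,\qquad\text{where}\quad c_\varepsilon=\int_{\mathbb C^n}e^{-\varepsilon|u|}\,dv_{t/2}(u).$$
So $\|A\|\ge c_\varepsilon$, and $c_\varepsilon\to1$ as $\varepsilon\downarrow0$ by monotone convergence.

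### (a) ⇒ (b), with $\|S_t\|\le\|T_t\|$

This follows from the pointwise inequality $|S_tf|\le T_t|f|$. The theorem is proved. ∎

## 3. Remarks

**The meaning of "bounded".** The proof covers all the usual conventions about the initial domain of the operators.

Under (c), the integrals defining $S_tf(z)$ and $T_tf(z)$ converge absolutely for every $f\in L^p(dv_s)$ and every $z$. This follows from Hölder's inequality applied to the formula for $UT_tf$.

In the other direction, $f_\lambda$ belongs to every Gaussian $L^q$ space with $q<\infty$. In particular it lies in $L^2(dv_t)\cap L^p(dv_s)$, the natural domain of the orthogonal projection.

It is even enough to assume $\|S_tf\|\le C\|f\|$ for $f\in C_c^\infty$. Choose cutoffs $\chi_k\in C_c^\infty$ with $0\le\chi_k\le1$ and $\chi_k\to1$ pointwise. By dominated convergence, $S_t(\chi_kf_\lambda)\to S_tf_\lambda$ pointwise. Fatou's lemma then gives $\|S_tf_\lambda\|\le C\|f_\lambda\|$, and (2) applies.

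**Why the test works.** The formula for $S_tf_\lambda$ says that multiplying $E_\lambda$ by $e^{\bar w_1}$ and then projecting translates $E_\lambda$ by $e_1/t$. This is an instance of the relation between Toeplitz operators with exponential symbols and translations, familiar from Berger and Coburn [1]. The norms of $f_\lambda$ and of its image thus have the same Gaussian growth in $\lambda$, which cancels in (2). The remaining exponent is affine in $\lambda$, so the two signs of $\lambda$ exclude $pt<2s$ and $pt>2s$ together.

The norms of the holomorphic exponentials $E_\lambda$ have been used before, for the special case $s=t$. They appear in a duality argument in [6, §1.2], credited there to Carlen, Gross and Hall. The extra factor $e^{\bar w_1}$ is what makes duality unnecessary here.

**Two weights.** The saving over [2, 5] does not come from restricting to a single weight. Suppose $S_t:L^p(dv_s)\to L^q(dv_r)$ is bounded, where $0<p,q<\infty$ and $r,s>0$. For $f(w)=e^{\lambda w_1+\mu\bar w_1}$ with $\lambda,\mu\in\mathbb R$, identity (1) gives
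$$\frac{\|S_tf\|_{L^q(dv_r)}}{\|f\|_{L^p(dv_s)}}
=\exp\left[\frac{\lambda\mu}{t}+\frac{q\lambda^2}{4r}-\frac{p(\lambda+\mu)^2}{4s}\right].$$
On the line $\lambda+\mu=2s\lambda/(pt)$ the exponent equals $\lambda^2\big(\frac{s}{pt^2}-\frac1t+\frac q{4r}\big)$. Hence $qt^2\le4r(t-s/p)$, which is the necessary condition of [2, Proposition 7] for Gaussian weights.
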